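\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sD}{\slashed{D}}
\newcommand{\sA}{\slashed{A}}
\newcommand{\sd}{\slashed{\partial}}
\newcommand{\Ib}{{\bar I}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{Dilute instantons and the $\Delta I=1/2$ rule
in non-leptonic hyperon decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the Instanton Liquid Model the $\Delta I=1/2$ rule
follows from the diluteness of the vacuum. We send the instanton size
$\rho$ to zero at fixed density $n$, with quark masses that remain
comparable to the hopping amplitudes between instantons. The
$\Delta I=3/2$ weak correlation functions stay bounded. The
$\Delta I=1/2$ functions grow like $1/\rho^2$, with a coefficient given
by an explicit sum over instantons. Their ratio is therefore of order
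$\sqrt{n\rho^4}$. The proof holds for three colors, with exact quark
propagators, and uses neither flavor SU(3) nor soft-pion or pole
approximations. It fixes the power of the suppression, but not its
numerical value at the phenomenological instanton size.
\end{abstract}

\maketitle

\section{Introduction}

The weak interaction acts on two quarks at the same point, so
non-leptonic decays measure short-distance correlations in hadrons.
Their best-known feature is that amplitudes with $\Delta I=1/2$ are about
twenty times larger than those with $\Delta I=3/2$. Hard gluons supply a
factor of two or three \cite{hard}. For kaons the remainder has been
obtained on the lattice \cite{rbc}. For hyperons, recent chiral analyses
still fit the strength of both channels to the data \cite{salone,xu}.

There are two classic explanations for hyperons. The
K\"orner--Pati--Woo argument \cite{kpw} removes the $\Delta I=3/2$
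interaction between two valence quarks of a baryon. It does not cover
gluon exchange or direct pion emission. Stech and collaborators
\cite{stech} attributed the rule to scalar diquarks, whose existence
they took as an input.

The Instanton Liquid Model (ILM) \cite{ilm,review} generates such
diquarks through the 't~Hooft interaction \cite{thooft}. Its parameters
are the size $\rho\simeq1/3$~fm and the density $n\simeq1~{\rm fm}^{-4}$
of the pseudo-particles. It has been applied to the rule in several ways.
Franz, Kim and Goeke \cite{fkg} studied kaons in a $1/N_c$ expansion.
Kochelev and Vento \cite{kv} observed that, by the Pauli principle, a
single instanton induces weak operators with $\Delta I=1/2$ only, and
they estimated the effect on $K\to\pi\pi$. Cristoforetti, Faccioli,
Shuryak and Traini (CFST) \cite{cfst} simulated hyperon matrix elements
in the Random Instanton Liquid Model (RILM) and reproduced the large
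measured amplitudes to 20--30\%.

The CFST simulation included only the operator $Q_-$, which has
$\Delta I=1/2$ by construction. It shows that the favored amplitudes are
large, but leaves open whether the $\Delta I=3/2$ amplitudes are small in
the same vacuum. The single-instanton argument does not decide this
either. In a liquid, two quarks can occupy the zero modes of different
instantons, or non-zero modes, and the Pauli principle then allows the
$\Delta I=3/2$ transition.

Here we treat both channels analytically, with all these effects
included. For the correlation functions from which the amplitudes are
extracted, we prove that
\begin{equation}
G_{3/2}/G_{1/2}=\sqrt{n\rho^4}\,\big[{\cal R}+o(1)\big],
\qquad n\rho^4\to0,
\label{main}
\end{equation}
with ${\cal R}$ finite. The rule thus becomes exact in the dilute limit.
To our knowledge, neither this limit nor a bound on the $\Delta I=3/2$
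channel to all orders in the 't~Hooft interaction has been obtained
before.

Section \ref{ham} introduces the operators and the mechanism. Section
\ref{low} defines the limit and states the results, which are derived in
section \ref{calc}. Their meaning and limitations are discussed in
section \ref{disc}, and section \ref{concl} concludes.

\section{Effective Hamiltonian and the role of the zero modes}
\label{ham}

Like CFST, we keep the current--current part of the $\Delta S=1$
Hamiltonian, $H\propto c_-Q_-+c_+Q_+$, where
\begin{equation}
Q_\pm=\tfrac12\big[(\bar us)_{V-A}(\bar du)_{V-A}
\pm(\bar ds)_{V-A}(\bar uu)_{V-A}\big].
\end{equation}
For two Weyl spinors of equal chirality, define the color tensor
$[q,q']^{ab}=\epsilon^{\alpha\beta}q^a_\alpha q'^{\,b}_\beta$. Let
$[q,q']_+$ be its symmetric (sextet) part and $[q,q']_-$ its antisymmetric
(anti-triplet) part. Up to a common factor, which we drop, a Fierz
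transformation gives
\begin{equation}
Q_\pm=[\bar u_L,\bar d_L]_\pm\cdot[s_L,u_L]_\pm ,
\end{equation}
where the dot contracts the color indices. The $\Delta I=3/2$ part of $H$
is $c_+Q_{3/2}$, with
\begin{equation}
Q_{3/2}=\tfrac23\,Q_+-\tfrac13\,[\bar d_L,\bar d_L]_+\cdot[s_L,d_L]_+ .
\end{equation}
It contains only sextets.

Near an instanton, a left-handed quark wave function is dominated by the
zero mode $\Psi$, which behaves as $r^{-3}$ down to $r\sim\rho$. Wave
functions commute, so
\begin{equation}
[\Psi,\Psi]_+=0,\qquad [\Psi,\Psi]_-\sim r^{-6}.
\label{pauli}
\end{equation}
In four dimensions $r^{-6}$ integrates to $\rho^{-2}$, whereas $r^{-3}$
is integrable. Equation (\ref{main}) therefore rests on two facts: the
exact wave function is a multiple of $\Psi$ plus a \emph{bounded} remainder,
and the coefficient of $\rho^{-2}$ survives the ensemble average. We
shall prove both.

\section{Low-energy matrix elements in the dilute limit}
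\label{low}

\subsection{Gauge fields, masses and correlators}

Consider $N$ instantons and anti-instantons of size $\rho$ in Euclidean
space, with centers $z_J$ and arbitrary SU(3) orientations. We use $I$
for instantons, $\Ib$ for anti-instantons, and $J,K$ for either. The
centers are at least a distance $a$ apart. This hard core will be removed
at the end. Until then we choose units in which $a=2$, so that the unit
balls ${\cal B}_J$ around the centers are disjoint.

With $A_J$ the singular-gauge field of one pseudo-particle, we allow any
field
\begin{equation}
A=\sum_J 1_{{\cal B}_J}A_J+\delta A,\qquad |\delta A|\le b\rho^2 .
\label{field}
\end{equation}
The usual sum ansatz has this form, with $b$ depending on $N$. If the
tails are cut off at a fixed distance, $b$ is independent of $N$.

The zero-mode overlaps are of order $\rho^2$ at fixed separation
\cite{sv}. To keep the quarks equally light as $\rho\to0$, we scale the
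valence masses in the same way:
\begin{equation}
m_f=8\pi^2\rho^2\,\hat m_f,\qquad \hat m_f=t\,\kappa_f .
\label{mass}
\end{equation}
Here $\kappa_u=\kappa_d$ and $\kappa_s$ are fixed positive numbers, and
$t>0$ is arbitrary. In the proof $t$ may be complex, with $\re t>0$.
The propagator is the exact inverse $S=(\sD+m)^{-1}$, where
$\sD=\sd+\sA$ is anti-Hermitian. The free massless propagator is
$S_0(x)=\slashed{x}/(2\pi^2x^4)$.

Hadrons are created by gauge-invariant products of smeared quark fields.
Each field is integrated against a bounded profile of bounded support,
with a straight Wilson line to a base point of the hadron. The weak
operator is integrated against a smooth function $h$ of bounded support.
Profiles, base points and $h$ do not depend on $\rho$.

In a given gauge field, a smeared quark field defines a source $f$. It
gives an incoming wave function $q=Sf$ or an outgoing one
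$\bar q=f^\dagger S$. By Wick's theorem, a correlator for $B\to B'$ or
$B\to B'\pi$ is a finite sum of products of spectator lines
$\la f',Sf\ra$ with one vertex
\begin{equation}
V_\pm=\int d^4x\,h\,[\bar q_L,\bar q_L']_\pm\cdot[q_L,q_L']_\pm .
\label{vertex}
\end{equation}
There are also contractions in which two fields of the weak operator
close into a loop. They cancel exactly in $Q_{3/2}$. In the
$\Delta I=1/2$ part CFST found them negligible. We omit them for now and
return to them in section \ref{loops}.

We denote by $G_{1/2}$ and $G_{3/2}$ the ensemble averages of the
correlators of the two isospin parts of $H$, with the same interpolating
fields. The ensemble must satisfy three conditions:
\begin{itemize}
\item it is invariant under global color rotations;
\item each species has mean density $n/2$ in a convex region containing
the profiles, the base points and the support of $h$;
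\item it does not depend on the valence parameter $t$.
\end{itemize}
Interactions between pseudo-particles and a sea-quark determinant are
allowed.

\subsection{Results}

Constants $C$, and those implied by $O(\cdot)$, may depend on $b$, the
$\kappa_f$, the profiles and $h$. They are uniform for $t$ in compact
subsets of $\re t>0$. They do not depend on $\rho$, on the configuration
or, at fixed $b$, on $N$. We write $\ell=\ln(1/\rho)$ and $q_0=S_0f$.
The zero mode of the pseudo-particle $J$ is normalized to have the tail
$S_0(x-z_J)\chi_J$, where $\chi_J$ is a constant color spinor of unit
norm. It is right-handed for an instanton and left-handed for an
anti-instanton.

\medskip\noindent
{\bf Theorem 1.} {\it Each wave function $q$ determines numbers
$\alpha_J=O(1)$ and Weyl spinors $v_J=O(1)$, and likewise for $\bar q$,
such that in every configuration}
\begin{align}
V_+&=O(1),\label{Vplus}\\
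V_-&=\frac1{12\pi^2\rho^2}\Big\{
\sum_I h(z_I)\,\alpha_I\alpha_I'\,
[\bar v_I,\bar v_I']\cdot[\chi_I,\chi_I]
+\sum_\Ib h(z_\Ib)\,\bar\alpha_\Ib\bar\alpha_\Ib'\,
[\chi_\Ib^\dagger,\chi_\Ib^\dagger]\cdot[v_\Ib,v_\Ib']\Big\}
+O(\ell/\rho).\label{Vminus}
\end{align}
{\it For fixed centers, distinct from the base points, and fixed
orientations, $\alpha_J$ and $v_J$ converge as $\rho\to0$ to the unique
solution of}
\begin{equation}
v_J=P_J\Big[q_0(z_J)+\sum_{K\ne J}S_0(z_J-z_K)\chi_K\alpha_K\Big],
\qquad \hat m\,\alpha_J=-\chi_J^\dagger v_J ,
\label{zr}
\end{equation}
{\it where $P_J$ projects on the chirality of $\chi_J$. The vertex $V_+$
converges to (\ref{vertex}) evaluated with
$q=q_0+\sum_KS_0(x-z_K)\chi_K\alpha_K$.}

\medskip\noindent
{\bf Theorem 2.} {\it Consider any of the seven decays $B\to B'\pi$ of
the $\Lambda$, $\Sigma$ and $\Xi$, or the transitions $\Sigma^+\to p$ and
$\Xi^0\to\Lambda$, with generic interpolating fields and $h$. Any
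sequence of ensembles with $\rho\to0$ at fixed $n,a,b$, in arbitrary
volumes, has a subsequence along which}
\begin{equation}
G_{3/2}\to F_{3/2}(t),\qquad \rho^2G_{1/2}\to F_{1/2}(t).
\end{equation}
{\it Both limits are analytic in $\re t>0$, and $F_{1/2}$ has only
isolated zeros. Away from these zeros (\ref{main}) holds, with
${\cal R}=F_{3/2}/(\sqrt n\,F_{1/2})$. For the six decays with a $\pi^-$
or $\pi^0$, $F_{3/2}$ also has only isolated zeros, so the power in
(\ref{main}) is sharp.}

\medskip\noindent
``Generic'' means outside the zero set of a non-zero multilinear form,
identified in section \ref{average}. By Theorem 1, no subsequence is
needed if $N$ and the distribution of centers and orientations are
fixed.

\medskip\noindent
{\bf Theorem 3.} {\it In the RILM at fixed $N$, the functions $F_{1/2}$
and $F_{3/2}$ have finite limits as the hard core $a$ tends to zero.
These limits have all the properties stated in Theorem 2.}

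\section{ILM calculation}
\label{calc}

\subsection{One instanton}

Put the instanton at the origin, in the first two colors. The third color
is free. Let $\sigma_\mu=(i\vec\tau,1)$, ${\sf x}=x_\mu\sigma_\mu$,
$\hat x={\sf x}/|x|$ and $X=\sqrt{x^2+\rho^2}$, and define ${\sf y}$,
$\hat y$ and $Y$ in the same way. We write a doublet Weyl spinor as a
$2\times2$ matrix with the color index on the left. Then $\gamma_\mu$
multiplies right-handed spinors from the right by $\sigma_\mu$, and
left-handed ones by $\sigma_\mu^\dagger$. In this notation
\begin{equation}
A_\mu=\frac{\rho^2}{X^2}\,\hat x\,\partial_\mu\hat x^\dagger,\qquad
\chi=\frac{\bf 1}{\sqrt2},\qquad
\Psi=\frac{|x|^3}{X^3}S_0(x)\chi=\frac{\hat x}{2\sqrt2\,\pi^2X^3}.
\end{equation}

We use three standard facts about the corresponding operator $\sD_I$
\cite{thooft,bccl}. Its only square-integrable zero mode is $\Psi$. On
right-handed spinors $\sD_I^2=D^2$. In the doublet, the inverse of $-D^2$
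is
\begin{equation}
\Delta(x,y)=\frac{W(x,y)}{4\pi^2|x-y|^2},\qquad
W(x,y)=\frac{|x||y|+\rho^2\hat x\hat y^\dagger}{XY}.
\end{equation}
Differentiation in $x$ gives
$D_\mu W=\rho^2\hat x\sigma_\mu^\dagger({\sf y}-{\sf x})\hat y^\dagger
/(X^3Y)$. Since $\sigma_\mu^\dagger v\sigma_\mu=2\,{\rm tr}\,v$ for any
matrix $v$, we find for constant right-handed $v$
\begin{equation}
\sD_I(Wv)=\frac{8\pi^2\rho^2}{Y}\,\Psi(x)\,
\chi^\dagger\big[({\sf y}-{\sf x})\hat y^\dagger v\big],\qquad
\sD_I(\Phi v)=8\pi^2\rho^2\,\Psi\,\chi^\dagger v .
\label{DW}
\end{equation}
The second identity is the limit $y\to\infty$ of the first. The color
matrix $\Phi$ equals $|x|/X$ in the doublet and $1$ in the third color.

\medskip\noindent
{\bf Lemma.} {\it Let $p$ be bounded and supported in the unit ball, and
let $\sD_Ip=g$.

(i) If $p$ is left-handed and $|g|\le M(1+\rho^2/X^3)$, then
$p=\alpha\Psi+O(M)$ for some number $\alpha$.

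(ii) If $p$ is right-handed and $|g|\le M$, then $p=O(M)$. Moreover
$p=\Phi p_0+O(M\ell X)$ in the ball, for a constant spinor $p_0=O(M)$
with $\chi^\dagger p_0=O(M\rho)$.}

\medskip\noindent
{\it Proof.} In case (i), $-\sD_I\Delta g$ is a square-integrable
solution, so it differs from $p$ by a multiple of $\Psi$. By (\ref{DW}),
\begin{equation}
-\sD_I\Delta g=\int d^4y\,S_0(x-y)W(x,y)g(y)+\Psi(x)\lambda(x),\qquad
\lambda(x)=2\rho^2\!\int d^4y\,
\frac{\chi^\dagger[({\sf x}-{\sf y})\hat y^\dagger g(y)]}{Y|x-y|^2}.
\label{kernel}
\end{equation}
We have $|W|\le1$. By scaling, the integrals of $\rho^2Y^{-3}|x-y|^{-3}$
and $\rho^2Y^{-4}|x-y|^{-2}$ over $y$ are bounded uniformly in $x$ and
$\rho$. Hence the first term in (\ref{kernel}) is $O(M)$, and
$|\nabla\lambda|\le CM\rho^2$. It follows that
$|\Psi(x)|\,|\lambda(x)-\lambda(0)|\le CM\rho^2|x|/X^3\le CM$, which
proves (i).

In case (ii), $p=-\Delta\sD_Ig$. The kernel is minus the adjoint of the
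one in (\ref{kernel}), that is,
\[
S_0(x-y)W(x,y)+O\big(\rho^2X^{-1}Y^{-3}|x-y|^{-1}\big).
\]
Inserting $W=\Phi(x)+O(\rho/Y)$ and integrating over the unit ball gives
$p=\Phi\,S_0g+O(M\rho\ell)$. The function $S_0g$ is $O(M)$. It differs
from $p_0=(S_0g)(0)$ by at most $CM|x|\ln(2/|x|)\le CM\ell X$.
Finally, $\la\Psi,g\ra=-\la\sD_I\Psi,p\ra=0$, and therefore
\[
\chi^\dagger p_0=\int d^4y\,\Big(\frac{|y|^3}{Y^3}-1\Big)
\chi^\dagger S_0(y)g(y)=O(M\rho).\qquad\square
\]

\subsection{Quark propagation in the liquid}

We now turn to the full field (\ref{field}). Its singularities are
removed by local gauge transformations. So $\sD$ is anti-self-adjoint,
$\|S\|\le1/\re m$, and $q$ is bounded at each fixed $\rho$. We shall
need to follow the dependence on $t$. Let $\omega$ denote any quantity
bounded by $C_0/\re t+O(\rho)$, with $C_0$ independent of $t$.

{\it Away from the centers.} The resolvent identity takes two forms,
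\begin{equation}
q=q_0-S(\sA+m)q_0=q_0-S_0(\sA+m)q .
\label{res}
\end{equation}
One pseudo-particle has $|A_J|\le C\rho^2/(|x|X^2)$, and so
$\|A_J\|_2\le C\rho$. Because of the hard core, the sum
$\sum_J(1+|z_J-x_0|)^{-6}$ is bounded independently of $N$ and $x_0$.
Thus
\begin{equation}
\big\|(1+|x-x_0|)^{-3}\,(|A|+|m|)\big\|_2\le C_0\,(\rho+|m|).
\label{weight}
\end{equation}
Since $|q_0|\le C_0(1+|x|)^{-3}$, the first form of (\ref{res}) gives
\begin{equation}
\rho\,\|q\|_2=\omega .
\label{L2}
\end{equation}

The integral of $|S_0(x-y)|$ over $x$ in the unit ball around $x_0$ is at
most $C_0(1+|y-x_0|)^{-3}$. The second form of (\ref{res}) and the
Cauchy--Schwarz inequality then show that $q-q_0$ has $L^1$ norm $\omega$
on every unit ball. In particular, each spectator line equals
$\la f',q_0\ra+\omega$.

At distance at least $1/4$ from all centers, $\sA+m$ is $O(\rho^2)$, and
so is $(\sD+m)(q-q_0)$. The interior estimate for elliptic systems
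converts the $L^1$ bound into
\begin{equation}
q=q_0+\omega\qquad\text{at distance at least $1/2$ from all centers.}
\label{outer}
\end{equation}

{\it Near a center.} Measure $x$ from an instanton $I$. Let $\eta$ be a
smooth cutoff supported in ${\cal B}_I$ and equal to $1$ for
$|x|\le1/2$. Write $\eta q_L=\alpha\Psi+w$, choosing $\alpha$ to minimize
$\|w\|_\infty$, and put $\beta=\|w\|_\infty+\|\eta q_R\|_\infty$. The
$L^2$ norm of $\Psi$ in the ball is of order $1/\rho$, so (\ref{L2})
gives $|\alpha|\le C(1+\rho\beta)$.

Define $p=\eta(q_R+\hat m\alpha\Phi\chi)$. The Dirac equation and
(\ref{DW}) give
\begin{align}
\sD_I(\eta q_L)&=\eta f_R+(\sd\eta)q_L-m\eta q_R
-\delta\sA\,(\alpha\Psi+w),\\
\sD_I\,p&=\eta f_L+(\sd\eta)(q_R+\hat m\alpha\Phi\chi)
-\delta\sA\,\eta q_R-m\big[w+(1-\eta)\alpha\Psi\big].
\end{align}
The shift in $p$ has cancelled the large term $m\alpha\Psi$ near the
center. The terms with $\sd\eta$ are controlled by (\ref{outer}). Both
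parts of the Lemma therefore apply with $M=C(1+\rho\beta)$. They give
$\beta\le C(1+\rho\beta)$, so $\beta=O(1)$ for small $\rho$.

Set $\alpha_I=\alpha$ and $v_I=p_0-\hat m\alpha\chi$. For $|x|\le1/2$ we
have shown that $q_R=O(1)$ and
\begin{equation}
q_L=\alpha_I\Psi+O(1),\qquad q_R=\Phi v_I+O(\ell X),\qquad
\hat m\alpha_I=-\chi_I^\dagger v_I+O(\rho).
\label{local}
\end{equation}
Near an anti-instanton the chiralities are exchanged.

{\it Matching.} Split the last integral in (\ref{res}) into the parts
inside and outside ${\cal B}_J$. Inside,
$(\sA+m)q=\alpha_J\sA_J\Psi_J+O(\rho^2/|x|^3)$. The zero-mode equation
reads $-S_0\sA_J\Psi_J=\Psi_J$, and the convolution of $|x|^{-3}$ with
itself is proportional to $|x|^{-2}$. Since $q-\alpha_J\Psi_J$ is
bounded, we obtain for $|x|\le1/2$
\begin{equation}
q=q_0+\alpha_J\Psi_J+r_J+O(\rho^2/X^2).
\label{match}
\end{equation}
Here $r_J$ is the outside part. By (\ref{weight}) and (\ref{L2}), both
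$r_J$ and its gradient are of size $\omega$. Comparing (\ref{match}) with
(\ref{local}) at $|x|=\rho^{2/3}$ gives
\begin{equation}
v_J=P_J\big[q_0(z_J)+r_J(z_J)\big]+O(\ell\rho^{2/3}).
\label{vJ}
\end{equation}

The Wilson lines in the sources disappear in the limit. Each differs from
unity by at most $\int|A|\,ds$. This tends to zero on any segment that
misses the centers, and its ensemble mean is $O(\rho^2)$. As $f$ stays
bounded, $q_0$ tends uniformly to its value without Wilson lines. This
holds for a fixed configuration as in Theorem 1, and in probability for a
sequence of ensembles.

Now fix the configuration. Each ball ${\cal B}_K$ contributes
$\alpha_KS_0(z_J-z_K)\chi_K+o(1)$ to $r_J(z_J)$. The region outside all
balls contributes $O(\rho^2\|q\|_2)=O(\rho)$. Hence (\ref{zr}) holds up
to $o(1)$. Eliminating $v_J$ from (\ref{zr}) gives
\begin{equation}
\hat m\alpha_J+\sum_{K\ne J}T_{JK}\alpha_K=-\chi_J^\dagger q_0(z_J),
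\qquad T_{JK}=\chi_J^\dagger S_0(z_J-z_K)\chi_K .
\label{hop}
\end{equation}
The matrix $T$ is the familiar long-distance form of the hopping matrix
\cite{ilm,sv}. It links only opposite species and is anti-Hermitian.
Therefore $\|(\hat m+T)^{-1}\|\le1/\re\hat m$, and $\alpha_J,v_J$
converge to the unique solution of (\ref{zr}). The same decomposition of
(\ref{res}) shows that $q\to q_0+\sum_KS_0(x-z_K)\chi_K\alpha_K$ locally
in $L^1$.

\subsection{Sextet and anti-triplet vertices}

Since $S(m)^\dagger=\gamma_5S(m^*)\gamma_5$, the preceding results apply
to $\gamma_5\bar q^\dagger$. The field $\bar q_L$ is the conjugate of a
\emph{right}-handed spinor. It is therefore bounded near an instanton,
where it equals $\bar v_I\Phi+O(\ell X)$. Near an anti-instanton it
equals $\bar\alpha_\Ib\Psi^\dagger_\Ib+O(1)$, with
$\hat m\bar\alpha_\Ib=\bar v_\Ib\chi_\Ib+O(\rho)$. So only two of the four
legs of the weak vertex can be large at any center.

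For $V_+$, (\ref{pauli}) removes the product of the two large terms. The
integrand is $O(X^{-3})$ near each center and bounded elsewhere. The
support of $h$ meets a bounded number of balls, and (\ref{Vplus})
follows. The limit of $V_+$ follows by dominated convergence.

For $V_-$, the relation $\hat x\epsilon\hat x^T=\epsilon$ gives
$[\Psi,\Psi]=[\chi,\chi]/(4\pi^4X^6)$. This tensor lies in the color
doublet, where $\Phi=|x|/X$. Near an instanton the integrand is thus
\begin{equation}
h(z_I)\,\alpha_I\alpha_I'\,[\bar v_I,\bar v_I']\cdot[\chi_I,\chi_I]\,
\frac{x^2}{4\pi^4X^8}+O(\ell X^{-5}).
\end{equation}
The error integrates to $O(\ell/\rho)$, while
\begin{equation}
\int_{|x|<r}d^4x\,\frac{x^2}{4\pi^4X^8}
=\frac1{12\pi^2\rho^2}\Big(\frac{r^2}{r^2+\rho^2}\Big)^3 .
\label{profile}
\end{equation}
Anti-instantons give the second sum in (\ref{Vminus}) in the same way.
This completes the proof of Theorem 1.

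\subsection{Ensemble average}
\label{average}

The functions $G_{3/2}$ and $\rho^2G_{1/2}$ are analytic in $\re t>0$,
because the resolvent is. By Theorem 1 they are locally bounded,
uniformly in $\rho$ and the volume. Montel's theorem gives a subsequence
with analytic limits $F_{3/2}$ and $F_{1/2}$. To prove that a limit has
only isolated zeros, it is enough to show that it is non-zero at large
real $t$.

After the limit $\rho\to0$, (\ref{vJ}) and (\ref{local}) give
\begin{equation}
v_J=P_Jq_0(z_J)+O(t^{-1}),\qquad
\alpha_J=-\chi_J^\dagger q_0(z_J)/\hat m+O(t^{-2}),
\end{equation}
with constants that are now independent of $t\ge1$. By (\ref{outer}) and
(\ref{match}), $V_+$ takes its free value up to $O(t^{-1})$, as do the
spectator lines.

At order $t^{-2}$, each term of (\ref{Vminus}) depends on the orientation
of one pseudo-particle only. By global color invariance, this orientation
has the Haar distribution. The two columns of $\sqrt2\chi$ are then
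random orthonormal vectors $e_1,e_2\in\mathbb C^3$, and
$[\chi,\chi]=\frac12(e_1\otimes e_2-e_2\otimes e_1)$. By Schur's lemma,
the mean of $(e_1\otimes e_2-e_2\otimes e_1)(e_1\otimes e_2)^\dagger$ is
one third of the anti-triplet projector. Terms with
$(e_i\otimes e_i)^\dagger$ average to zero. Hence
\begin{equation}
\big\la\,[\chi,\chi]\,(\chi^\dagger v)(\chi^\dagger v')\,\big\ra
=\tfrac1{12}\,[v,v']_- .
\label{haar}
\end{equation}

Let $G_0[Q]$ denote the correlator of an operator $Q$ for free massless
quarks. We have found that
\begin{equation}
F_{3/2}=c_+G_0[Q_{3/2}]+O(t^{-1}),\qquad
F_{1/2}=c_-\,t^{-2}\,G_0[{\cal O}]+O(t^{-3}),
\label{larget}
\end{equation}
where
\begin{equation}
{\cal O}=\frac{n}{288\pi^2\kappa_u}\Big\{
\frac1{\kappa_s}[\bar u_L,\bar d_L]_-\cdot[s_R,u_R]_-
+\frac1{\kappa_d}[\bar u_R,\bar d_R]_-\cdot[s_L,u_L]_-\Big\}.
\label{Oeff}
\end{equation}

The free correlators are multilinear forms in the interpolating fields
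and $h$. It remains to show that these forms are not identically zero.
Concentrate the profiles and $h$ at distinct points, and leave the Dirac
indices open. Group the Wick contractions according to which pairs of
points are joined by spectator lines. When the paired points of one group
approach each other, that group is more singular than any other. Different
groups therefore cannot cancel, and one non-zero group is enough. Since
the free propagators are invertible Dirac matrices, only the color and
flavor factors need checking.

For the six decays with a $\pi^-$ or $\pi^0$, attach both fields of the
pion to the weak vertex. The color factor is $(3-1)/2$ for ${\cal O}$ and
$(3+1)/2$ for $Q_{3/2}$. The flavor factor is the overlap of $B'$ with
$B$ after the replacement $s\to u$ or $s\to d$, which is non-zero for a
suitable pairing of the points. For $Q_{3/2}$, the $\bar uu$ and
$\bar dd$ components of the $\pi^0$ add.

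For $\Sigma^+\to n\pi^+$, $\Sigma^+\to p$ and $\Xi^0\to\Lambda$, let
${\cal O}$ turn an $su$ pair of $B$ into an isoscalar $ud$ pair of $B'$.
Both pairs are color anti-triplets, so this group is non-zero. Theorem 2
follows.

The parity-even and parity-odd parts of ${\cal O}$ are proportional to
$\kappa_s^{-1}+\kappa_d^{-1}$ and $\kappa_s^{-1}-\kappa_d^{-1}$. For
$m_s\ne m_d$ the argument applies to each part. The enhancement is then
present in both the parity-conserving (P-wave) and the parity-violating
(S-wave) correlators.

\subsection{Closed quark loops}
\label{loops}

The soft part of a loop at the weak vertex is the zero-mode-zone
propagator $\sum_{JK}\Psi_J(x){\cal G}_{JK}\Psi_K^\dagger(x)$, with
${\cal G}=(\hat m+T)^{-1}$. Theorem 2 remains true if this loop is
included.

Near an instanton, the chiral component that enters $Q_\pm$ is
$\Psi_I\bar w_I+O(1)$, where
$\bar w_I=\sum_\Ib{\cal G}_{I\Ib}\Psi_\Ib^\dagger$ is bounded. Here we
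used $\|{\cal G}\|\le1/\re\hat m$ and the square-summability of the
tails. The situation near an anti-instanton is symmetric. The loop thus
has the same local form as a product $q_L\bar q_L$. It contributes $O(1)$
to a sextet vertex and $O(\rho^{-2})$ to an anti-triplet vertex.

Moreover, ${\cal G}_{I\Ib}=-(T{\cal G})_{I\Ib}/\hat m$, and the rows of
$T$ have bounded norm. So $\bar w_I=O(t^{-2})$ at large $t$. Together with
$\alpha_I=O(t^{-1})$, this shows that the loop changes $F_{1/2}$ only at
order $t^{-3}$, and (\ref{larget}) is unaffected.

\subsection{Removal of the hard core}

In the RILM the centers are uniform in a box and the orientations are
independent and Haar distributed. We impose the core by conditioning on
the periodic distances, which keeps the density uniform. By Theorem 1,
$F_{1/2}$ and $F_{3/2}$ are conditional averages of expressions that do
not depend on $a$. We show that these expressions are integrable without
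the core. Let $t$ lie in a region $\re t\ge t_0>0$, $|t|\le C\,\re t$,
and let constants depend on $N$. By (\ref{hop}),
$|\alpha_J|\le C/|t|$ in every configuration, and the spectator lines are
bounded.

In $V_+$, (\ref{pauli}) ensures that no center occurs twice in the same
term. Each term is bounded by a product of factors $|x-z_J|^{-3}$ with
distinct $J$, which is integrable over the centers.

In (\ref{Vminus}), insert (\ref{zr}) for $\bar v_I$ and $\bar v_I'$.
Terms with distinct centers are again integrable, and carry a factor
$|t|^{-2}$. The remaining terms contain the same anti-instanton twice.
They are bounded by
\begin{equation}
C\,|\alpha_I\alpha_I'\bar\alpha_\Ib\bar\alpha_\Ib'|\,R^{-6},
\qquad R=|z_I-z_\Ib| .
\label{pair}
\end{equation}
The factor $R^{-6}$ is not integrable, but the zero modes of a close pair
are weakly occupied. To see this, define
\[
Z_\Ib=1+\sum_{I'\ne I}|z_\Ib-z_{I'}|^{-3},\qquad
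Z_I=1+\sum_{\Ib'\ne\Ib}|z_I-z_{\Ib'}|^{-3}.
\]
Row $\Ib$ of (\ref{hop}) gives $|T_{\Ib I}\alpha_I|\le CZ_\Ib$. Row $I$
of the outgoing equation gives $|T_{\Ib I}\bar\alpha_\Ib|\le CZ_I$. Also
$T_{\Ib I}=\xi/(4\pi^2R^3)$, where $\xi=U_{11}+U_{22}$ and $U$ is Haar
distributed in SU(3). Therefore
\begin{equation}
|\alpha_I\bar\alpha_\Ib|\le
C\min\big(|t|^{-2},\,Z_IZ_\Ib R^6/|\xi|^2\big),
\end{equation}
and the same bound holds for the primed amplitudes.

Given the first column of $U$, the entry $U_{22}$ is uniform on a disc of
area $\pi(1-\nu)$, where $\nu=|U_{21}|^2$. The variable $\nu$ has density
$2(1-\nu)$ on $[0,1]$. Hence ${\rm Prob}(|\xi|^2<s)\le2s$, and for
positive $k_1,k_2$
\[
\big\la\min(k_1,k_2/|\xi|^2)^2\big\ra
=\int_0^{k_1}2s\,{\rm Prob}(|\xi|^2<k_2/s)\,ds\le4k_1k_2 .
\]
The orientation average of (\ref{pair}) is thus at most
$C|t|^{-2}Z_IZ_\Ib$. The factor $R^{-6}$ has cancelled, and $Z_IZ_\Ib$ is
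integrable. The second sum in (\ref{Vminus}) is treated in the same way.

Dominated convergence now gives finite limits as $a\to0$. They are
analytic, since the bounds are locally uniform in $t$. The same bounds
allow us to take $t\to\infty$ in $F_{3/2}$ and $t^2F_{1/2}$ under the
integral over the centers. This reproduces the leading terms of
(\ref{larget}) and proves Theorem 3.

\section{Discussion}
\label{disc}

Equation (\ref{Vminus}) gives a precise form to the diquark picture of
\cite{stech,cfst}. To leading order, the decay occurs while a scalar pair
occupies the zero mode of one pseudo-particle. The rest of the liquid
enters through the linear system (\ref{zr}), which sums all hoppings.
This separation is analogous to Tan's contact relations for atoms with
zero-range forces \cite{tan}. Unlike the K\"orner--Pati--Woo argument, it
assumes nothing about the color wave function of the baryon, and it
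covers direct pion emission.

Some ingredients were known. The Pauli argument (\ref{pauli}) underlies
\cite{kv}. That work also contains a single-instanton operator of
dimension six, of which (\ref{Oeff}) is the counterpart for exact
propagators. In our proof this operator serves only to show that the
all-orders coefficient does not vanish. The same exclusion appears in the
factor $1\mp1/|Q_{\rm top}|$ found for the zero-mode correlators of
$Q_\pm$ at fixed topological charge \cite{hernandez}. That factor is
present for any values of the weak couplings, so exclusion alone does not
imply the rule. Localization of the zero modes is also needed. For $N_c$
colors, the $1/12$ in (\ref{haar}) becomes $1/[2N_c(N_c-1)]$. The operator
(\ref{Oeff}) is therefore subleading in an expansion such as that of
\cite{fkg}.

The scaling (\ref{mass}) matches the regime simulated by CFST. Their mass
$m=75$~MeV corresponds to $\hat m\simeq0.043~{\rm fm}^{-3}$. The
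root-mean-square hopping amplitude is $1/(2\sqrt6\,\pi^2R^3)$, which is
$0.040~{\rm fm}^{-3}$ at a typical neighbor distance $R=0.8$~fm. The
parameter $\sqrt{n\rho^4}\simeq0.11$ has the size of the suppression that
hard gluons leave unexplained.

This is not yet a prediction of the observed factor of twenty. We have
not evaluated ${\cal R}$. Moreover, by (\ref{profile}), half of the
leading term comes from $r>2\rho$, so corrections may be large at
$\rho=1/3$~fm.

There are three further limitations. First, the limit is taken at fixed
Euclidean separations. Reading $G_{3/2}/G_{1/2}$ as a ratio of amplitudes
requires ground-state dominance, as it does in a simulation. Second, the
hard core is removed after $\rho\to0$, at fixed $N$. Third, we have left
out the penguin operators and the non-zero-mode part of the closed loop,
which requires renormalization. The QCD penguins and this loop have
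$\Delta I=1/2$, so they cannot affect the bound on $G_{3/2}$.

The calculation also suggests a lattice test to complement the cooling
study proposed by CFST. Around an isolated lump of topological charge,
the density of the $Q_-$ insertion should have a peak of shape
$r^2/(r^2+\rho^2)^4$. The sextet density should grow no faster than
$(r^2+\rho^2)^{-3/2}$. The size $\rho$ can be read from the topological
charge density, so the predicted shape has no free parameter.

\section{Conclusions and outlook}
\label{concl}

We have studied both isospin channels of non-leptonic hyperon decays in
the dilute limit of the ILM. The $\Delta I=3/2$ correlators remain
bounded to all orders in the 't~Hooft interaction, with non-zero modes
included. The $\Delta I=1/2$ correlators are enhanced by $1/\rho^2$.
Apart from isolated values of the quark mass, their ratio is
$O(\sqrt{n\rho^4})$, and this power is sharp in six of the seven decay
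modes. With a hard core and screened tails, the bounds are uniform in the
volume and hold for interacting and unquenched ensembles.

The coefficient ${\cal R}$ is now defined by the inversion of the
$N\times N$ matrix in (\ref{hop}). Computing it, and comparing with a
simulation of both operators at several values of $\rho$, would show how
close the physical liquid is to the limit. Theorem 1 does not depend on
the external hadrons, so the same comparison can be made for kaons.

\end{document}
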